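\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A Beurling theorem for the B\'aez-Duarte semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integer dilations in B\'aez-Duarte's criterion for the Riemann hypothesis act on $H^2$ as a semigroup of weighted composition operators. Using the recent proof of the quasi-Riemann hypothesis, we show that a function with $\sum|f_n|^2(\log (n+2))^\eps<\infty$ is cyclic for this semigroup if and only if an associated Dirichlet series is outer. This fails for $\eps=0$. We also prove that Noor's functions $h_k$ are complete in $H^p$, $p>1$, exactly when $\zeta(s)\ne0$ for $\re s>1/p$.
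\end{abstract}
\maketitle

\section*{Introduction}
Nyman \cite{Ny} and Beurling \cite{Be} turned the Riemann hypothesis (RH) into a completeness problem for the dilates of the fractional part, and B\'aez-Duarte \cite{BD} showed that integer dilations suffice. The first result is an instance of a general principle, Beurling's theorem that the cyclic vectors of the shift are the outer functions. The known proofs of the second use special properties of $\zeta$ or of $L$-functions (see \cite{Ba}, \cite{Bu1}, \cite{dR}). Noor \cite{No} moved the problem to the Hardy space $H^2$ of the unit disk $\D$. There the integer dilations and the dilated fractional parts become
\[
W_nf(z)=\frac{1-z^n}{1-z}f(z^n),\qquad h_k(z)=\frac1{1-z}\log\frac{1+z+\dots+z^{k-1}}{k}.
\]
Call $f$ \emph{cyclic} if $\operatorname{span}\{W_nf:n\ge1\}$ is dense. Noor showed that the RH holds if and only if the closure of $\cN=\operatorname{span}\{h_k:k\ge2\}$ contains a cyclic vector. He raised the problem of characterizing the cyclic vectors, and embedded them among the solutions of the Periodic Dilation Completeness Problem of Wintner and Beurling (see also \cite{MNS}). Our main result solves Noor's problem up to an arbitrarily small power of a logarithm. To $f=\sum f_nz^n\in H^2$ attach the Dirichlet series
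\begin{equation}\label{D}
Df(s)=\sum_{n\ge1}(f_{n-1}-f_n)\,n^{1-s},
\end{equation}
which continues analytically to $\re s>1/2$.

\begin{thm}\label{main}
Suppose that $f(0)\ne0$ and $\sum|f_n|^2(\log(n+2))^\eps<\infty$ for some $\eps>0$. Then $f$ is cyclic in $H^2$ if and only if $Df$ is outer, that is,
\[
\log|f(0)|=\frac1{2\pi}\int_\R\log\left|Df(\tfrac12+it)\right|\frac{dt}{\frac14+t^2}.
\]
On the other hand, there is a non-cyclic $f\in H^2$ for which $Df$ is outer.
\end{thm}

The plan is as follows. Section 2 proves the first half of Theorem \ref{main}. Although the statement does not mention $\zeta$, the proof uses a zero-free half-plane $\re s>\Theta$ with $\Theta<1$, which is supplied by the preprint \cite{OA}. With a power in place of the logarithm this input is not needed. Section 3 constructs the counterexample (see Theorem \ref{counter}). Section 4 shows that for $f\in H^q$ and $1<p<q$, cyclicity in $H^p$ is decided by the zeros of $Df$ (see Corollary \ref{Hpcyclic}).

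Ghosh, Kremnizer, Noor and Santos \cite{GKNS} proved that $\cN$ is dense in $H^p$ for $p<1$, and that density for some $p\in(1,2]$ implies $\zeta(s)\ne0$ for $\re s>1/p$ (see also \cite{CMNS}, \cite{MNQ}). Section 5 proves the converse. It follows from \cite{OA} that $\cN$ is dense in $H^{8/7}$ and that $(1-z)^{3/8}\cN$ is dense in $H^2$ (see Theorem \ref{density}). The exponent is $1$ in \cite{No}, and the exponent $0$ is the RH. Section 6 shows that the RH holds if and only if every $f\in H^2$ is the Abel sum of its series in the $h_k$. It also gives a Hilbert space in which the closure of $\cN$ is cut out by all the non-trivial zeros of $\zeta$ (see Corollary \ref{last}).

\section{Background}
We write $s=\sigma+it$. A Dirichlet series is a series $\sum a_nn^{-s}$ that converges absolutely in some half-plane, together with its analytic continuation. If $a_1\ne0$, its reciprocal is also a Dirichlet series. The Dirichlet polynomials are denoted by $\cP$. For Hardy spaces see \cite{Du}, and for $\zeta$ see \cite{Ti}.

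\subsection{The spaces}
Let $H^p_\gamma=\{f:(1-z)^\gamma f\in H^p\}$. The letter $X$ stands either for $H^p$ with $1<p<\infty$ (and then $\gamma=0$), or for $H^2_\gamma$ with $|\gamma|<1/2$ (and then $p=2$). The \emph{abscissa} of $X$ is
\[
\theta=\gamma+1/p\in(0,1).
\]
The space $X$ is reflexive and contains every $h_k$, and the polynomials are dense in it. Put $g=(1-z)f$. Periodizing the weight $|x|^{(\gamma-1)p}$ gives
\begin{equation}\label{norm}
\|f\|_X^p\asymp\int_\R\left(|x|^{\theta-1}|g(e^{-ix})|\right)^p\frac{dx}{|x|}.
\end{equation}
Since $W_n$ replaces $g(z)$ by $g(z^n)$, it is bounded on $X$.

\subsection{The transform $D$}
From \eqref{D} we get
\begin{equation}\label{intertwine}
D1=1,\qquad DW_nf=n^{1-s}Df,\qquad Dh_k=(k^{1-s}-1)\zeta(s),
\end{equation}
and $D$ maps the polynomials onto $\cP$. Up to a factor $-1/s$, the functionals $f\mapsto Df(s)$ are those of \cite{GKNS}.

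\begin{lem}\label{cont}
If $f\in X$, then $Df$ is holomorphic for $\sigma>\theta$, and $|Df(s)|\le C_\delta|s|^2\|f\|_X$ for $\sigma\ge\theta+\delta$. Moreover $Df(1)=f(0)$, so $D$ is injective on $X$.
\end{lem}
\begin{proof}
The sum $S_n=f_0+\dots+f_n$ is the $n$th coefficient of $(1-z)^{-1-\gamma}\cdot(1-z)^\gamma f$. H\"older's inequality on $|z|=1-1/(n+2)$ gives $|S_n|\le C(n+1)^\theta\|f\|_X$. Let $b_0=0$ and $b_n=n^{1-s}$. Two summations by parts give
\[
Df(s)=\sum_{n\ge0}S_n(2b_{n+1}-b_n-b_{n+2}),
\]
and for $n\ge1$ the bracket has modulus at most $|s(s-1)|n^{-\sigma-1}$.
\end{proof}

\begin{lem}\label{mellin}
Let $K=\sum a_nn^{-s}$ be holomorphic and of polynomial growth on $\sigma\ge\theta$. Put $m_\pm(t)=e^{\pm\pi t/2}\Gamma(s-1)K(s)$ for $s=\theta+it$. If $m_\pm\in L^2(\R)$ and $\widehat m_\pm\in L^p(\R)$, then $K=Dk$ with $k\in X$, and $\|k\|_X\asymp\|\widehat m_+\|_p+\|\widehat m_-\|_p$.
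\end{lem}
\begin{proof}
Let $g(z)=K(1)-\sum a_nz^n/n$ and $k=g/(1-z)$, so that $Dk=K$. Insert the Mellin integral for $e^{-nw}$ and move the contour past the pole at $s=1$. This gives
\[
g(e^{-w})=-\frac1{2\pi i}\int_{\sigma=\theta}\Gamma(s-1)K(s)w^{1-s}ds\qquad(\re w>0).
\]
Write $w=e^{x+i\varphi}$. Then $-2\pi w^{\theta-1}g(e^{-w})$ is the Fourier transform of $e^{\varphi t}\Gamma(s-1)K(s)$ at $x$. It therefore lies in $H^2$ of the strip $|\varphi|<\pi/2$, with boundary values $\widehat m_\pm$. Hence $\log^+|g(e^{-w})|$ is majorized by the Poisson integral of its periodic boundary values, so $g$ is in the Smirnov class of $\D$. Now apply \eqref{norm}.
\end{proof}

By Stirling's formula, $e^{\pi|t|/2}|\Gamma(s-1)|\asymp|s|^{\theta-3/2}$ on $\sigma=\theta$. So Plancherel's theorem and the density of polynomials show that for each $k\in H^2_\gamma$ the function $s^{\theta-3/2}Dk$ lies in $H^2$ of the half-plane $\sigma>\theta$, and
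\begin{equation}\label{planch}
\|k\|^2_{H^2_\gamma}\asymp\int_{\sigma=\theta}|Dk(s)|^2|s|^{2\theta-3}dt.
\end{equation}
For $H^2$ there is an identity. Let $\omega(t)=\frac1{2\pi}(\frac14+t^2)^{-1}$ be the Poisson kernel of $\sigma>1/2$ at $s=1$. Then
\begin{equation}\label{iso}
\|k\|_{H^2}^2=\int_\R|Dk(\tfrac12+it)|^2\,\omega(t)\,dt,
\end{equation}
because both sides give $W_m1$ and $W_n1$ the inner product $\min(m,n)$.

\subsection{Hardy spaces of strips}
A holomorphic function $G$ is of \emph{Smirnov class} if $\log^+|G|$ has a harmonic majorant which is an increasing limit of bounded harmonic functions. This property passes to products and to subdomains. In a strip $0<\sigma_0<\sigma<\sigma_1$ it holds for functions of polynomial growth.

Let $r\in\{1,2\}$. If $G$ is of Smirnov class in the strip and its boundary values are in $L^r(dt)$ on both edges, then $G$ is in $H^r$ of the strip. In that case $\sigma\mapsto G(\sigma+i\,\cdot)$ is continuous from $[\sigma_0,\sigma_1]$ to $L^r$, and for $r=1$ the integral $\int G(\sigma+it)dt$ does not depend on $\sigma$. We shall apply this with weights. If $\lambda$ is a real affine function of slope $\kappa$, then
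\begin{equation}\label{weight}
e_\lambda(s)=s^{\lambda(s)}\Big(\cos\frac{\pi s}{4\sigma_1}\Big)^{2\sigma_1\kappa}
\end{equation}
is holomorphic on the closed strip and satisfies $|e_\lambda(s)|\asymp|s|^{\lambda(\sigma)}$ there.

\subsection{Dirichlet series without zeros}
The next lemma is Littlewood's argument that the RH implies the Lindel\"of hypothesis (see \cite[\S14.2]{Ti}).

\begin{lem}\label{little}
Let $F$ be a Dirichlet series with $a_1\ne0$ that is holomorphic and zero-free for $\sigma>b$, $|t|>t_0$, and of polynomial growth there when $\sigma\ge b+\delta$, for each $\delta>0$. Then $\log F$ and $F'/F$ are $o(\log|t|)$ as $|t|\to\infty$, uniformly for $\sigma\ge b+\delta$.
\end{lem}
\begin{proof}
A branch of $\log F$ is bounded in some half-plane $\sigma\ge\sigma_1>b+\delta$. Consider the functions $\log F(s+i\tau)/\log|\tau|$ on the rectangle $b+\delta/2<\sigma<\sigma_1+2$, $|t|<1$. Their real parts are bounded above, and they tend to $0$ for $\sigma>\sigma_1$ as $|\tau|\to\infty$. By Vitali's theorem they tend to $0$ locally uniformly, and so do their derivatives.
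\end{proof}

Fix a smooth function $\psi$ on $[0,\infty)$ that has compact support and equals $1$ near $0$. For $Q=\sum q_nn^{-s}$ put $Q_Y=\sum\psi(n/Y)q_nn^{-s}\in\cP$. If $Q$ is holomorphic and of polynomial growth for real part at least $\sigma-\delta$, then Mellin inversion and a shift of contour give
\begin{equation}\label{smooth}
|Q_Y(s)-Q(s)|\le C_\delta Y^{-\delta}\int_\R\frac{|Q(s-\delta+iy)|}{(1+|y|)^3}\,dy.
\end{equation}

Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$.

\begin{thm}\label{quasi}
(See \cite{OA}.) We have $\zeta(s)\ne0$ for $\sigma>7/8$, that is, $\Theta\le7/8$.
\end{thm}

This result is used in Lemma \ref{kernel}, where only $\Theta<1$ matters, and for the numerical ranges in Theorem \ref{density} and Corollary \ref{last}. Sections 3 and 4 do not depend on it.

\section{The cyclic vectors in $H^2$}
In this section and the next, integrals are taken with respect to $t$ along $\sigma=1/2$ unless another line is indicated. Let $L(t)=\log(3+|t|)$. We prove a stronger form of the first half of Theorem \ref{main}.

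\begin{thm}\label{beurling}
Let $f\in H^2$ and $F=Df$, and suppose that
\begin{equation}\label{room}
\int|F|^2L^\eps\omega<\infty\quad\text{for some }\eps>0.
\end{equation}
Then $f$ is cyclic in $H^2$ if and only if $F$ is outer in $\sigma>1/2$.
\end{thm}

For real dilations, one uses that an integrable function whose Fourier transform vanishes on a half-line is analytic in a half-plane. Here the Fourier transform will vanish only at the points $\log n$. We shall still get analyticity in a thin strip, by replacing the Cauchy kernel with a Dirichlet series.

\begin{lem}\label{kernel}
Let $Z(u)=-\zeta'(1+u)/\zeta(1+u)$ and $0<\delta\le1$. There is $a>0$ such that $E(u)=Z(u)-1/u$ is holomorphic on $\re u\ge-a$ and satisfies $|E(u)|\le CL(\im u)^\delta$ there.
\end{lem}
\begin{proof}
Put $b=(1-\Theta)/2>0$ and $a=\delta b/2$. By Lemma \ref{little} we have $E(u)=O(L(\im u))$ for $\re u\ge-b$, and $E$ is bounded for $\re u\ge a$. Majorize $\log|E|$ by its Poisson integral in the strip $-b<\re u<a$. Seen from a point with $\re u\ge-a$, the left edge has harmonic measure at most $2a/b=\delta$. The Poisson kernel decays exponentially and $L(t+y)\le CL(t)L(y)$, so the estimate follows.
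\end{proof}

\begin{proof}[Proof of Theorem \ref{beurling}]
By \eqref{intertwine} and \eqref{iso}, $f$ is cyclic if and only if the closure of $F\cP$ in $L^2(\omega)$ contains $\cP$. If $P_jF\to1$, then $P_j(1)F(1)\to1$, and
\[
\log|P_j(1)|+\int\omega\log|F|\le\int\omega\log|P_jF|\le\log\|P_jF\|_{L^2(\omega)}\longrightarrow0.
\]
Thus $\int\omega\log|F|\le\log|F(1)|$, and $F$ is outer.

Conversely, let $F$ be outer. Then $F$ has no zeros in $\sigma>1/2$. Also $\log|F(\sigma)|=o(\sigma)$ as $\sigma\to\infty$, so its first coefficient is not $0$. Lemmas \ref{cont} and \ref{little} give
\begin{equation}\label{lind}
F^{\pm1}=O(|s|^\eta)\quad\text{for }\sigma\ge\tfrac12+c,\quad\text{for all }c,\eta>0.
\end{equation}
Let $h\in L^2(\omega)$ satisfy $\int PFh\omega=0$ for all $P\in\cP$. Put $H=h\omega$ and $\nu=FH$. We must show that $\int PH=0$ for all $P\in\cP$. We may assume $\eps\le1$, and we put $\delta=\eps/2$. By the Cauchy--Schwarz inequality,
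\begin{equation}\label{moments}
\int|\nu|L^\delta<\infty,\qquad\int|H||s|^{1/4}<\infty.
\end{equation}

\emph{Step 1: continuation of $\nu$.} With $a$ as in Lemma \ref{kernel}, define the holomorphic function
\[
V(\xi)=-\frac1{2\pi}\int Z(s-\xi)\nu(t)\,dt,\qquad\tfrac12<\re\xi\le\tfrac12+a.
\]
Write $\xi=\frac12+d+iy$ and $\xi^*=\frac12-d+iy$. As a function of $s$, $Z(s-\xi^*)$ is a Dirichlet series that converges absolutely on $\sigma=1/2$. Hence its integral against $\nu$ is $0$. Adding this integral gives
\[
V(\xi)=\frac1\pi\int\frac{d}{d^2+(t-y)^2}\,\nu(t)\,dt+\frac1{2\pi}\int\big(E(s-\xi^*)-E(s-\xi)\big)\nu(t)\,dt.
\]
The first term is the Poisson integral of $\nu$. By \eqref{moments} and Lemma \ref{kernel}, the second is $O(L(y)^\delta)$ and tends to $0$ as $d\to0$. So $V$ is of Smirnov class in the strip, and has boundary values $\nu$ on the left edge.

\emph{Step 2: a power saving inside the strip.} Since $F$ is outer, $G=V/F$ is also of Smirnov class in the strip. It equals $H$ on the left edge, and by \eqref{lind} it is $O(|s|^{3/4})$ on the right edge. Let $\lambda$ be affine with $\lambda(\frac12)=\frac14$ and $\lambda(\frac12+a)=-2$. By \eqref{moments}, $Ge_\lambda$ is integrable on both edges, so it lies in $H^1$ of the strip. At $\sigma_2=\frac12+\frac a{18}$ we have $\lambda(\sigma_2)=\frac18$, whence
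\begin{equation}\label{saving}
\int_{\sigma=\sigma_2}|G||s|^{1/8}<\infty.
\end{equation}

\emph{Step 3: division by $F$.} Let $P\in\cP$. By \eqref{lind} and \eqref{saving}, both $PG$ and $PFG=PV$ lie in $H^1$ of the strip $\frac12<\sigma<\sigma_2$. Therefore
\[
\int_{\sigma=\sigma_2}PG=\int PH,\qquad\int_{\sigma=\sigma_2}PFG=\int P\nu=0.
\]
In the second identity replace $P$ by $PQ_Y$, where $Q=1/F$. By \eqref{smooth} and \eqref{lind}, there is $c>0$ with $|Q_YF-1|\le CY^{-c}|s|^{1/8}$ on $\sigma=\sigma_2$. Letting $Y\to\infty$ and using \eqref{saving}, we get $\int_{\sigma=\sigma_2}PG=0$. Hence $\int PH=0$.
\end{proof}

If \eqref{room} holds with $|s|^\eps$ in place of $L^\eps$, the same proof works with $Z(u)=\zeta(1+u)$ and $L(t)=3+|t|$. It then needs no information about the zeros of $\zeta$.

It remains to check that the coefficient condition in Theorem \ref{main} implies \eqref{room}. On $\sigma=1/2$ the transform of $\sum_{n<N}f_nz^n$ has modulus at most $2N\|f\|$. For $T\ge1$, take $N=\lceil T^{1/4}\rceil$ and apply \eqref{iso} to the rest of the series. This gives
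\[
\int_{|t|>T}|F|^2\omega\le CT^{-1/2}\|f\|^2+2\sum_{n\ge T^{1/4}}|f_n|^2.
\]
Integrating against $d(L(T)^\eps)$ yields \eqref{room}.

\section{An outer function that is not cyclic}
The aim of this section is to show that \eqref{room} cannot be weakened much. Put
\[
\ell(t)=\exp\big((\log\log(20+|t|))^{1/30}\big).
\]
This weight grows faster than every power of $\log\log|t|$.

\begin{thm}\label{counter}
There is a non-cyclic $f\in H^2$ such that $Df$ is outer and $\int|Df|^2\ell\,\omega<\infty$.
\end{thm}

We do not determine the exact threshold between $\ell$ and $L^\eps$. The obstruction is nearly maximal growth, as for the invertible non-cyclic functions found by Borichev and Hedenmalm \cite{BH} in Bergman spaces. We represent a functional on $\cP$ by a density, move that density to a great height by almost periodicity, and make $|Df|$ large there. A small remainder is left over, and the process is repeated.

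For $P=\sum p_nn^{-s}$ let $\|P\|_*=\sum|p_n|n^{-2}$, which is a submultiplicative norm. Say that a function $T$ on $\R$ has \emph{type} $x\ge0$ if $T=O(|s|^{-4})$ and $\int T(t)e^{-iyt}dt=0$ for all $y>x$. Suppose this holds, and let $j>x$ and $\kappa\in H^\infty(\D)$. Then $T(t)\kappa(e^{-ijt})$ has type $x$, and
\begin{equation}\label{modul}
\int PT\kappa(e^{-ijt})=\kappa(0)\int PT\qquad(P\in\cP).
\end{equation}
This is clear for polynomials $\kappa$, and follows in general by bounded convergence. If $b$ is a trigonometric polynomial of degree $d$, then $T(t)b(jt)$ has type $x+jd$.

A \emph{triple} $(w,U,R)$ consists of a weight $w=e^{\re\Psi}\omega$ with $\Psi\in\cP$, and two functions $U,R$ of finite type. Its \emph{amplitude} is $a=\log(1+100|R|/w)$.

\begin{lem}\label{step}
Let $(w,U,R)$ be a triple with amplitude $a$, and let $\eps>0$. There are $\Phi=\sum_{n\ge2}\phi_nn^{-s}\in\cP$ and a triple $(w',U',R')$, with $w'=e^{\re\Phi}w$ and amplitude $a'$, such that
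\begin{enumerate}
\item $\sum|\phi_n|/n\le\eps$ and $\int|\re\Phi|\,\omega\le2\int a\omega+\eps$,
\item $\int(w'-w)^+\ell\le100\int|R|\ell+\eps$,
\item $\int|U'|^2/w'\le\int|U|^2/w+\frac1{100}\int|R|+\eps$,
\item $\left|\int P\,(U'+R'-U-R)\right|\le\eps\|P\|_*$ for all $P\in\cP$,
\item $\int|R'|\ell\le\eps$ and $\int a'\omega\le\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $T=U+R$. The function $a$ is bounded and integrable, and
\[
w(e^a-1)=100|R|,\qquad\frac{|T|^2}{we^a}\le\frac{|U|^2}w+\frac{|R|}{100}.
\]
By dominated convergence, some Fej\'er mean $\alpha\ge0$ of $a$ satisfies
\begin{gather}
\int\alpha\omega\le\int a\omega+\frac\eps4,\qquad\int w(e^\alpha-1)\ell\le100\int|R|\ell+\frac\eps2,\label{al1}\\
\int\frac{|T|^2}{we^\alpha}\le\int\frac{|U|^2}w+\frac1{100}\int|R|+\frac\eps2.\label{al2}
\end{gather}
The Fourier transform of $\alpha$ is continuous and has compact support. Let $N$ be a large integer and $j=N^4$. All implied constants below are independent of $N$. Let $I_r$ denote the arc $|x|\le r/N$ of $\R/2\pi\mathbb Z$.

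\emph{The polynomial $\Phi$.} Let $J$ be the Fej\'er kernel of order $N^3$. It has mean $1$, satisfies $0\le J\le N^3$, and is $O(1/N)$ off $I_1$. We have $1-J=\re v$, where
\[
v(x)=-2\sum_{1\le m<N^3}(1-mN^{-3})e^{-imx}.
\]
Write $\alpha(t)v(jt)=\int e^{-iyt}d\mu(y)$. The measure $\mu$ has compact support in $y\ge j-O(1)$ and total variation $O(N^3)$. Define
\[
\Phi(s)=\int\lceil e^y\rceil^{1/2-s}d\mu(y),\qquad u(t)=\re\Phi(\tfrac12+it).
\]
Then $\sum|\phi_n|/n=O(N^3e^{-j/2})$, and $u=O(N^3)$ on $\R$. Since $0\le\log\lceil e^y\rceil-y\le e^{-y}$, we have, uniformly as $N\to\infty$,
\begin{equation}\label{u}
u(t)=\alpha(t)(1-J(jt))+o(1)\qquad(|t|\le e^{j/2}).
\end{equation}
The range $|t|>e^{j/2}$ contributes at most $\exp(O(N^3)-j/4)=o(1)$ to the integrals in (1) and (2). In the range of \eqref{u} we have $u\le\alpha+o(1)$. Also $\int\alpha\omega J(jt)=\int\alpha\omega+O(1/j)$, by an integration by parts. So (1) and (2) follow from \eqref{al1} when $N$ is large.

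\emph{The function $U'$.} Let $b$ be the convolution of the indicator function of $I_2$ with the probability density proportional to $\cos^{2N^7}(x/2)$. It has degree at most $N^7$, and $0\le b\le1$. For large $N$ we have $1-b\le e^{-N^4}$ on $I_1$ and $b\le e^{-N^4}$ off $I_3$. Let $\kappa$ be the outer function on $\D$ with $\kappa(0)=1$ whose modulus equals $e^{-\sqrt N}$ on $I_3$ and is constant elsewhere. That constant is $1+o(1)$. Put
\[
U'=T\kappa(e^{-ijt})(1-b(jt)),\qquad\widetilde R=T\kappa(e^{-ijt})\,b(jt).
\]
In the range of \eqref{u},
\[
|\kappa(e^{-ijt})|^2(1-b(jt))^2e^{-u}\le(1+o(1))e^{-\alpha}.
\]
Indeed $u=\alpha+o(1)$ if $jt\notin I_1$, while the left side is at most $\exp(O(N^3)-2N^4)$ if $jt\in I_1$. The range $|t|>e^{j/2}$ again contributes $o(1)$ to $\int|U'|^2/w'$. Hence (3) follows from \eqref{al2}.

\emph{The function $R'$.} For large $N$, the function $\widetilde R$ has type $x=N^{12}$ and satisfies $|\widetilde R|\le e^{-\sqrt N}|T|$. Apply Dirichlet's theorem on simultaneous approximation to the numbers $e^x(\log n)/2\pi$, $n\le e^x$. It gives $\tau$ with
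\[
e^x\le\tau\le\exp(e^{2x}),\qquad|n^{-i\tau}-1|\le e^{-2x}\quad(n\le e^x).
\]
Put $R'(t)=\widetilde R(t-\tau)$. By \eqref{modul}, the left side of (4) equals
\[
\Big|\int P\,(R'-\widetilde R)\Big|\le\sum_{n\le e^x}|p_n|e^{-2x}\int|\widetilde R|=O(e^{-\sqrt N})\|P\|_*.
\]
Next, $\ell(t+\tau)\le C\ell(t)\ell(\tau)$ and $\ell(\tau)=\exp(O(N^{2/5}))$, so $\int|R'|\ell\to0$. Finally,
\[
|R'|/w'\le e^{O(N^3)}|s|^2(1+|t-\tau|)^{-4}.
\]
Thus $a'\le e^{O(N^3)}\tau^{-2}$ for $|t-\tau|\ge\tau/2$. The remaining interval has $\omega$-measure $O(1/\tau)$, and $a'=O(\log\tau)$ on it. Therefore $\int a'\omega\to0$, and (4) and (5) hold for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Start from $w_0=\omega$, $U_0=0$ and $R_0=c\,t^{-4}\sin^4(t/8)$, normalized by $\int R_0=1$. Since $R_0$ has type $1/2<\log2$, we have $\int PR_0=p_1$ for all $P\in\cP$. Apply Lemma \ref{step} successively with $\eps=2^{-n}/100$, $n\ge1$, to obtain $\Phi_n$ and $(w_n,U_n,R_n)$.

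By (1) and (5), $\sum\int|\re\Phi_n|\,\omega$ and $\sum|\Phi_n(1)|$ converge. So $F=\exp(\frac12\sum\Phi_n)$ is an outer function in $\sigma>1/2$, and $w_n\to|F|^2\omega$ almost everywhere. By (2) and (5), $\int\ell\sup_nw_n<\infty$. The partial products of $F$ are uniform limits of Dirichlet polynomials on $\sigma\ge1/2$, so by \eqref{iso} they are the transforms of a bounded sequence in $H^2$. A weak limit point $f$ of that sequence satisfies $Df=F$, and $\int|F|^2\ell\,\omega<\infty$.

By (3) and (5), $\int|U_n|^2/w_n<1/16$ for every $n$. Hence (4) gives
\[
|p_1|\le\frac14\Big(\int|P|^2w_n\Big)^{1/2}+\int|PR_n|+\frac{\|P\|_*}{100}\qquad(P\in\cP).
\]
Let $k\in\operatorname{span}\{W_nf\}$ and write $Dk=PF$. The first coefficient of $F$ is $1$, so $p_1=k_0-k_1$. By \eqref{D} we have $\|Dk\|_*\le3\|k\|$, and by (1) we have $\|1/F\|_*\le e^{1/200}$. Thus $\|P\|_*\le4\|k\|$. Letting $n\to\infty$ gives $|k_0-k_1|\le\frac13\|k\|$. The constant $1$ violates this inequality, so $f$ is not cyclic.
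\end{proof}

\section{The cyclic vectors in $H^p$}
We return to a general space $X$ with abscissa $\theta$. Call a Dirichlet series $F$ \emph{admissible} if $a_1\ne0$ and $F$ continues to some half-plane $\sigma>\theta-\delta$ with polynomial growth as $|t|\to\infty$, and with no singularity other than a possible simple pole at $s=1$. Put
\[
\cM_F=\{k\in X:Dk\in F\cP\},\qquad\cZ_F=\{k\in X:Dk/F\text{ is holomorphic for }\sigma>\theta\}.
\]

\begin{thm}\label{codim}
If $F$ is admissible, then the codimension of $\overline{\cM_F}$ in $X$ equals the number of zeros of $F$ in $\sigma>\theta$, counted with multiplicity. If this number is finite, then $\overline{\cM_F}=\cZ_F$.
\end{thm}

The proof uses the quotient $F(s)/F(s+\eps)$, which B\'aez-Duarte \cite{BD} and Burnol \cite{Bu1} used for $F=\zeta$ and $p=2$. For $\eta>0$ let $[K]_\eta$ be the least constant such that, for every integer $j$, the supremum of $|K(\theta+it)|$ plus the variation of $K(\theta+it)$ on $j\le t\le j+1$ is at most $[K]_\eta(1+|j|)^\eta$. Note that $[K_1K_2]_{\eta_1+\eta_2}\le[K_1]_{\eta_1}[K_2]_{\eta_2}$.

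\begin{lem}\label{bv}
Let $K$ be a Dirichlet series, holomorphic and of polynomial growth on $\sigma\ge\theta$, and let $\eta=(1-\theta)/4$. If $[K]_\eta<\infty$, then $K=Dk$ with $\|k\|_X\le C[K]_\eta$.
\end{lem}
\begin{proof}
Assume $[K]_\eta=1$, and let $m$ be one of the functions $m_\pm$ of Lemma \ref{mellin}. By Stirling's formula, the supremum and variation of $m$ on $[j,j+1]$ are $O((1+|j|)^{\theta/2-1})$. So $\|m\|_2=O(1)$, which settles $p=2$. If $p>2$, then $\theta=1/p$ and $\|m\|_{p/(p-1)}=O(1)$, and the Hausdorff--Young inequality applies.

Let $1<p<2$. The bounds on $m$ give $\int|m(t+y)-m(t)|^2dt=O(y)$ for $0<y\le1$. Taking $y=2^{-r}$ and using Plancherel's theorem, the integral of $|\widehat m|^2$ over $2^r\le|x|\le2^{r+1}$ is $O(2^{-r})$. By H\"older's inequality, the integral of $|\widehat m|^p$ over the same set is $O(2^{r(1-p)})$. This is summable over $r\ge0$.
\end{proof}

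\begin{lem}\label{ratio}
Let $F$ be admissible with finitely many zeros in $\sigma>\theta$, and put $R_\eps(s)=F(s)/F(s+\eps)$. For each $\eta>0$, $[R_\eps]_\eta$ stays bounded as $\eps\downarrow0$, and $[F]_\eta<\infty$.
\end{lem}
\begin{proof}
Fix $\sigma_1$ so large that $|F|\ge|a_1|/2$ on $\sigma=\sigma_1$, and that some disk centered at $\sigma_1+ij$ contains the segment $\theta+i[j,j+1]$ in its interior and lies in $\sigma>\theta-\delta/2$. For large $|j|$, apply Jensen's formula and the Borel--Carath\'eodory inequality in slightly larger disks, as in \cite[\S3.9]{Ti}. They give
\[
F(s)=G(s)\prod_\rho(s-\rho),
\]
where the product is over $O(\log|j|)$ zeros, all with $\re\rho\le\theta$, and $G'/G=O(\log|j|)$ within a fixed distance of the segment.

On the segment, $G(s)/G(s+\eps)$ has modulus at most $|j|^{C\eps}$ and variation $O(|j|^{C\eps}\log|j|)$. Each factor $(s-\rho)/(s+\eps-\rho)$ has modulus at most $1$ and variation at most $\int\eps|s+\eps-\rho|^{-2}dt\le\pi$. So the supremum and variation of $R_\eps$ are $O(|j|^{C\eps}\log|j|)$. Each of the finitely many remaining segments has a neighborhood in which all zeros satisfy $\re\rho\le\theta$, and the same factorization gives a bound independent of $\eps$ there.

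The last claim follows from $F=R_\eps F(\cdot+\eps)$ and Lemma \ref{little}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
The space $\cZ_F$ contains $\cM_F$. It is the joint kernel of the bounded functionals $k\mapsto(Dk)^{(j)}(\rho)$, where $\rho$ is a zero in $\sigma>\theta$ and $j$ is less than its multiplicity. These functionals are linearly independent, because a non-zero exponential polynomial cannot vanish at every point $\log n$. So it suffices to prove $\cZ_F\subset\overline{\cM_F}$ when there are finitely many zeros. Then $\cZ_F$ has finite codimension, so the polynomials in $\cZ_F$ are dense in it. Let $k$ be one of them.

Put $K=Dk\in\cP$ and $Q=K/F$. By Lemma \ref{little}, $Q=O(|s|^\eta)$ on $\sigma\ge\theta+c$ for all $c,\eta>0$. Let $\iota=1$ if $F$ has a pole and $\iota=0$ otherwise, so that $\iota Q(1)=0$. The Dirichlet series
\begin{align*}
K_\eps(s)&=F(s)\big(Q(s+\eps)-\iota Q(1+\eps)\big),\\
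K_{\eps,Y}(s)&=F(s)\big(Q_Y(s+\eps)-\iota Q_Y(1+\eps)\big)
\end{align*}
are holomorphic on $\sigma\ge\theta$. By Lemmas \ref{bv} and \ref{ratio}, they are the transforms of some $k_\eps\in X$ and $k_{\eps,Y}\in\cM_F$. By \eqref{smooth} and Cauchy's estimate, $[K_{\eps,Y}-K_\eps]_\eta\to0$ as $Y\to\infty$, for every $\eta>0$. Hence $k_\eps\in\overline{\cM_F}$.

Since $K_\eps=K(\cdot+\eps)R_\eps-\iota Q(1+\eps)F$, the same two lemmas show that $k_\eps$ stays bounded in $X$ as $\eps\downarrow0$. Moreover $K_\eps\to K$ pointwise in $\sigma>1$. By Lemma \ref{cont}, every weak limit point of $k_\eps$ equals $k$. Therefore $k\in\overline{\cM_F}$.
\end{proof}

\begin{cor}\label{Hpcyclic}
Let $1<p<q<\infty$ and $f\in H^q$. Then $f$ is cyclic in $H^p$ if and only if $f_0\ne f_1$ and $Df$ has no zeros in $\sigma>1/p$.
\end{cor}
\begin{proof}
If $f_0=f_1$, then every $W_nf$ has equal first two coefficients, so $f$ is not cyclic. Otherwise $Df$ is admissible for $H^p$, by Lemma \ref{cont} applied to $H^q$, and $\cM_{Df}=\operatorname{span}\{W_nf\}$.
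\end{proof}

In particular, the function of Theorem \ref{counter} is cyclic in $H^p$ for all $1<p<2$.

\section{The density of $\cN$ and zero-free half-planes}
We now apply Theorem \ref{codim} to $\zeta$. The implication from density to the absence of zeros is due to \cite{GKNS} for $H^p$. For weights see \cite{CMNS}.

\begin{thm}\label{density}
Let $1<p<\infty$ and $0\le\gamma<1/2$.
\begin{enumerate}
\item $\cN$ is dense in $H^p$ if and only if $\zeta(s)\ne0$ for $\sigma>1/p$.
\item $(1-z)^\gamma\cN$ is dense in $H^2$ if and only if $\zeta(s)\ne0$ for $\sigma>\frac12+\gamma$.
\end{enumerate}
Consequently $\cN$ is dense in $H^p$ for all $0<p\le8/7$, and $(1-z)^{3/8}\cN$ is dense in $H^2$. The orthogonal complement of $\cN$ in $H^2$ satisfies
\[
\cN^\perp\cap H^8=\cN^\perp\cap(1-z)^{3/8}H^2=\{0\}.
\]
\end{thm}
\begin{proof}
The function $\zeta$ is admissible for every $X$. A product $P\zeta$ is holomorphic only if $P(1)=0$, that is, only if $P$ is a combination of the functions $k^{1-s}-1$. So $\cM_\zeta=\cN$ by \eqref{intertwine}, and Theorem \ref{codim} gives (1) and (2). The stated ranges follow from Theorem \ref{quasi} and the dense inclusion of $H^{8/7}$ in $H^p$ for $p<8/7$.

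Finally, the inner product with $h$ is a bounded functional on $H^{8/7}$ if $h\in H^8$, and on $H^2_{3/8}$ if $h\in(1-z)^{3/8}H^2$. If it vanishes on $\cN$, then it vanishes on all polynomials.
\end{proof}

The local Dirichlet space $\mathbb C+(1-z)H^2$ is contained in $(1-z)^{3/8}H^2$, so this contains the orthogonality theorem of \cite{No}.

\section{Expansions in the functions $h_k$}
If $Dk/\zeta=\sum q_nn^{-s}$, then formally $k=\sum_{n\ge2}q_nh_n/n$. The coefficients are given by Vasyunin's biorthogonal system (see \cite{CMNS}). In $H^2$ this series diverges already for $k=1$ (see \cite{BD0}). We show that it can be summed by Abel's method.

\begin{thm}\label{abel}
Let $X=H^2_\gamma$, and suppose that $\theta\ge\Theta$ or $\theta<1-\Theta$. Then every $k\in\cZ_\zeta$ satisfies
\begin{equation}\label{exp}
k=\lim_{\eps\downarrow0}\lim_{Y\to\infty}\sum_{n\ge2}\psi(n/Y)\frac{q_n}{n^{1+\eps}}\,h_n
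\end{equation}
in the norm of $X$. In particular $\overline\cN=\cZ_\zeta$.
\end{thm}
\begin{proof}
Put $K=Dk$ and $Q=K/\zeta$. Write $G\in L(\sigma,\lambda)$ if $|s|^\lambda G$ is square integrable on the line with real part $\sigma$. By \eqref{planch}, $K\in L(\theta,\theta-\frac32)$. We claim that there are $\kappa,\delta>0$ such that the following hold for $0<\eps\le\delta$:
\begin{enumerate}
\item[(a)] $|\zeta(s)/\zeta(s+\eps)|\le C|s|^{\kappa\eps}$ on $\sigma=\theta$, with $C$ independent of $\eps$;
\item[(b)] $K\in L(\theta+\delta,\theta-\frac32+\kappa\delta)$;
\item[(c)] $Q\in L(\theta+\frac\eps2,\lambda)$ for some $\lambda\in[-1,-\frac12)$ such that $|\zeta(s)||s|^{\theta-3/2}=O(|s|^\lambda)$ on $\sigma=\theta$.
\end{enumerate}

Suppose first that $\theta\ge\Theta$. Take $\kappa=1$ and $\delta<1-\theta$. By the Hadamard product, the modulus of Riemann's $\xi$-function increases with $\sigma$ for $\sigma\ge\Theta$. With Stirling's formula this gives (a), as in \cite{Bu1}. Statement (b) is \eqref{planch} for the larger space $H^2_{\gamma+\delta}$, and in the same way $K\in L(\theta+\frac\eps2,\theta-\frac32+\frac\eps2)$. Lemmas \ref{little} and \ref{ratio} now give (c) with $\lambda=\theta-\frac32+\frac\eps4$.

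Suppose next that $\theta+\delta<1-\Theta$. Then $\zeta$ has no zeros in $\theta\le\sigma\le\theta+\delta$. In this strip the functional equation and Lemma \ref{little} give
\begin{equation}\label{left}
|\zeta(s)|=|t|^{1/2-\sigma+o(1)},\qquad\zeta'(s)/\zeta(s)=-(1+o(1))\log|t|.
\end{equation}
So (a) holds with $\kappa=33/32$, and $Q\in L(\theta,-1-\eta)$ for every $\eta>0$.

Every unit interval far from the origin contains a $t$ such that $|\zeta(s)|\ge|t|^{-C}$ for $-1\le\sigma\le2$ (see \cite[Theorem 9.7]{Ti}). By the maximum principle, $Q$ therefore has polynomial growth in $\sigma\ge\theta+\delta$. Together with \eqref{left}, this shows that $Q$ is of Smirnov class in $\theta<\sigma<3$. It is bounded on $\sigma=3$, so $Q\in L(3,-\frac34)$. Interpolating with the weights \eqref{weight}, we obtain
\[
Q\in L\big(\sigma,-1+\tfrac1{16}(\sigma-\theta)\big)\qquad(\theta<\sigma\le3).
\]
In view of \eqref{left}, this gives (b) and (c). The claim is proved.

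The sum in \eqref{exp} has transform $\zeta(s)(Q_Y(s+\eps)-Q_Y(1+\eps))$. By (c), \eqref{smooth} and Minkowski's inequality, this tends to $\zeta(s)(Q(s+\eps)-Q(1+\eps))$ in $L(\theta,\theta-\frac32)$ as $Y\to\infty$. The term $Q(1+\eps)\zeta$ tends to $0$ with $\eps$, because $Q(1)=0$.

Let $e$ be the weight \eqref{weight} for the affine function $\theta-\frac32+\kappa(\sigma-\theta)$. By (b), $Ke$ lies in $H^2$ of the strip $\theta<\sigma<\theta+\delta$. On $\sigma=\theta$ we have
\[
\zeta(s)Q(s+\eps)e(s)=(Ke)(s+\eps)\cdot\frac{\zeta(s)e(s)}{\zeta(s+\eps)e(s+\eps)}.
\]
As $\eps\downarrow0$, the first factor tends to $Ke$ in $L^2$. The second is uniformly bounded by (a), and tends to $1$ almost everywhere. Now \eqref{exp} follows from \eqref{planch}.
\end{proof}

\begin{cor}\label{last}
\leavevmode
\begin{enumerate}
\item The RH holds if and only if \eqref{exp} holds in $H^2$ for every $k\in H^2$.
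\item If $-1/2<\gamma<-3/8$, then the closure of $\cN$ in $H^2_\gamma$ consists of those $k$ for which $Dk$ vanishes at every non-trivial zero of $\zeta$, with multiplicity.
\end{enumerate}
\end{cor}
\begin{proof}
Under the RH, Theorem \ref{abel} applies with $\cZ_\zeta=H^2$. Conversely, \eqref{exp} makes $\cN$ dense in $H^2$, which gives the RH by Theorem \ref{density}. In (2) we have $\theta<1/8\le1-\Theta$ by Theorem \ref{quasi}, so Theorem \ref{abel} applies and all non-trivial zeros lie in $\sigma>\theta$.
\end{proof}

In case (2) the annihilator of $\cN$ is a Hilbert space on which the adjoints of the $W_n$ have a complete system of root vectors. These are indexed by all the non-trivial zeros $\rho$, and their eigenvalues are $n^{1-\rho}$. Other spectral realizations of the zeros are given in \cite{Bu2} and \cite{Me}.

\begin{thebibliography}{99}
\bibitem{BD0} L. B\'aez-Duarte, A class of invariant unitary operators. Adv. Math. 144 (1999), 1--12.

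\bibitem{BD} L. B\'aez-Duarte, A strengthening of the Nyman--Beurling criterion for the Riemann hypothesis. Atti Accad. Naz. Lincei 14 (2003), 5--11.

\bibitem{Ba} B. Bagchi, On Nyman, Beurling and B\'aez-Duarte's Hilbert space reformulation of the Riemann hypothesis. Proc. Indian Acad. Sci. Math. Sci. 116 (2006), 137--146.

\bibitem{Be} A. Beurling, A closure problem related to the Riemann zeta-function. Proc. Nat. Acad. Sci. 41 (1955), 312--314.

\bibitem{BH} A. Borichev, H. Hedenmalm, Harmonic functions of maximal growth: invertibility and cyclicity in Bergman spaces. J. Amer. Math. Soc. 10 (1997), 761--796.

\bibitem{Bu1} J.-F. Burnol, On an analytic estimate in the theory of the Riemann zeta function and a theorem of B\'aez-Duarte. arXiv:math/0202166.

\bibitem{Bu2} J.-F. Burnol, Two complete and minimal systems associated with the zeros of the Riemann zeta function. J. Th\'eor. Nombres Bordeaux 16 (2004), 65--94.

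\bibitem{CMNS} F. Calderaro, J. Manzur, W. Noor, C. Santos, Orthogonality questions in the Hardy space related to $\zeta$-zeros. arXiv:2203.05030.

\bibitem{Du} P. Duren, Theory of $H^p$ spaces. Academic Press, 1970.

\bibitem{GKNS} A. Ghosh, K. Kremnizer, S. W. Noor, C. F. Santos, Zero-free half-planes of the $\zeta$-function via spaces of analytic functions. Adv. Math. (2024).

\bibitem{MNQ} J. Manzur, W. Noor, G. Quintero, A Hardy space approximation supporting zero-free half-planes for the $\zeta$-function. arXiv:2606.16097.

\bibitem{MNS} J. Manzur, W. Noor, C. F. Santos, A weighted composition semigroup related to three open problems. J. Math. Anal. Appl. (2023).

\bibitem{Me} R. Meyer, On a representation of the idele class group related to primes and zeros of $L$-functions. Duke Math. J. 127 (2005), 519--595.

\bibitem{No} S. W. Noor, A Hardy space analysis of the B\'aez-Duarte criterion for the RH. Adv. Math. 350 (2019), 242--255.

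\bibitem{Ny} B. Nyman, On some groups and semigroups of translations. Thesis, Uppsala, 1950.

\bibitem{OA} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$. Preprint, 30 September 2026, github.com/openai/math.

\bibitem{dR} A. de Roton, Une approche s\'equentielle de l'hypoth\`ese de Riemann g\'en\'eralis\'ee. J. Number Theory 129 (2009).

\bibitem{Ti} E. C. Titchmarsh, The theory of the Riemann zeta-function. Second edition, revised by D. R. Heath-Brown, Oxford University Press, 1986.
\end{thebibliography}

\end{document}
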